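\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nbd}{\operatorname{Nbd}}

\begin{document}

\title[Genus three Goeritz groups of lens spaces]{Primitive disk complexes and genus three Goeritz groups of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Koda showed that the primitive disk complex for the genus two Heegaard splitting of $L(p,q)$, $1\le q\le p/2$, is connected exactly when $p\equiv\pm1\pmod q$. We prove that in genus three the arithmetic condition disappears: for every lens space, the primitive disk complex and the reducing sphere complex are both connected. As an application, the genus three Goeritz group of every lens space is finitely generated, and we describe a generating set.
\end{abstract}

\maketitle

\section{Introduction}

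A Heegaard splitting presents a closed orientable $3$-manifold as two handlebodies glued along a surface. Its symmetries form the {\it Goeritz group}, which consists of the isotopy classes of orientation-preserving homeomorphisms preserving each handlebody. This group is usually studied through its action on a complex of disks or spheres, such as the {\it primitive disk complex} or the {\it reducing sphere complex}. The main difficulty is to decide whether the complex is connected.

For lens spaces, genus two is well understood. Extending work of Cho \cite{C13} on $L(p,1)$, Cho and Koda \cite{CK16} proved that the primitive disk complex for $L(p,q)$, $1\le q\le p/2$, is connected if and only if $p\equiv\pm1\pmod q$, and they presented the Goeritz group in that case. They treated the remaining genus-$2$ groups in \cite{CK19}. In genus three, Freedman and Scharlemann \cite{FS} proved that the Goeritz group of the $3$-sphere is finitely generated. The corresponding complexes are connected by Zupan \cite{Z}, and Cho, Koda and Lee \cite{CKL} gave another proof. Chen and Zou \cite{CZ} proved finite generation, and connectivity of the reducing sphere complex, for the genus-$3$ splittings of connected sums of two lens spaces. Their argument uses an essential sphere, which a lens space does not have. A preprint of Iguchi \cite{I} announces finite generation for the $3$-sphere in every genus; we do not use it. To our knowledge, the genus-$3$ splittings of lens spaces have not been treated.

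Our first result is that, for the genus-$3$ splitting of {\it every} lens space, the primitive disk complex and the reducing sphere complex are connected (Theorem \ref{thm:connected}). For $L(12,5)$, for example, the primitive disk complex has infinitely many components in genus two, and only one in genus three.

Our second result is that the genus-$3$ Goeritz group of every lens space is finitely generated (Theorem \ref{thm:generators}). It is generated by the stabilizers of three reducing spheres. If the genus-$2$ group has $n$ generators, this gives $n+23$ generators in genus three. We do not decide whether the group is finitely presented, and we make no claim in genus four or more.

Following the scheme of \cite{FS, CKL}, we first connect all weak reducing pairs, and then pass from weak reducing pairs to reducing spheres. For the $3$-sphere the first step follows from the computation of the topological index, see \cite{CT}. For lens spaces it is Theorem \ref{thm:weak}, the main new ingredient. We use a two-parameter family of surfaces, as in Bachman's index theory \cite{Ba} and in \cite[Section 4]{I}. Since our level surfaces are tori, there can be finitely many members of the family on which no level curve bounds an essential disk. We determine the shape of these members and show that they cause no obstruction.

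Throughout, $L=L(p,q)$ is an oriented lens space with $p\ge2$, and $(V,W;\Sigma)$ is a genus-$3$ Heegaard splitting of $L$. Disks in handlebodies are properly embedded. We often use one symbol for a curve or disk and for its isotopy class, and $\Nbd(X)$ stands for a regular neighborhood of $X$.

\section{Complexes of disks and spheres}

The {\it disk complex} $\mathcal K$ of $\Sigma$ has a vertex for each isotopy class of essential disks in $V$ and for each one in $W$. Vertices span a simplex when their boundaries can be made disjoint. The disks in $V$ span a connected subcomplex, by disk surgery, and so do the disks in $W$. A {\it meridian} is the boundary of an essential disk in $V$ or $W$. A disk in $V$ is {\it primitive} if its boundary crosses the boundary of some disk in $W$ exactly once. The primitive disks in $V$ span the {\it primitive disk complex} $\mathcal P(V)$.

A {\it reducing curve} is an essential curve on $\Sigma$ bounding disks on both sides. It gives two adjacent vertices of $\mathcal K$. The reducing curves span the {\it reducing sphere complex} $\mathcal R$ in the curve complex of $\Sigma$. Every sphere in $L$ separates, so a reducing curve cuts off a once-holed torus. It expresses the splitting as a connected sum of a genus-$1$ splitting and a genus-$2$ splitting, one of $S^3$ and the other of $L$.

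A {\it weak reducing pair} is an edge of $\mathcal K$ joining a disk in $V$ to a disk in $W$. These edges and their endpoints form a graph $\Omega$. We write $D\sim E$ if $D$ and $E$ are vertices in the same component of $\Omega$.

\begin{lemma}\label{lem:once}
If essential disks $D\subset V$ and $E\subset W$ meet transversely in at most one point, then $D\sim E$.
\end{lemma}

\begin{proof}
If they meet once, the boundary of a neighborhood of $\partial D\cup\partial E$ in $\Sigma$ bounds essential disks $D'\subset V$ and $E'\subset W$. Then $D,E',D',E$ is a path in $\Omega$.
\end{proof}

We will use the following known results. Two splittings are {\it equivalent} if an orientation-preserving homeomorphism matches their handlebodies in order.

\begin{theorem}[\cite{W, Bo, BO}]\label{thm:unique}
Up to equivalence, $S^3$ has one splitting of each genus, and $L$ has one splitting of each genus at least two. Every genus-$1$ splitting of $L$ is equivalent to one of two, which differ by the order of the solid tori. These two are equivalent if and only if $q^2\equiv1\pmod p$.
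\end{theorem}

\begin{theorem}[\cite{Sc04, C08, C13, CK16, CK19}]\label{thm:two}
For the genus-$2$ splitting of $S^3$, the primitive disk complex is connected and the Goeritz group is generated by four elements. The genus-$2$ Goeritz group of $L$ is finitely presented.
\end{theorem}

\begin{theorem}[Jaco \cite{J}]\label{thm:jaco}
Let $c$ be a non-separating curve on the boundary of a genus-$2$ handlebody $H$. If $\partial H-c$ is incompressible in $H$, then attaching a $2$-handle to $H$ along $c$ yields a manifold with incompressible boundary.
\end{theorem}

\section{Weak reducing pairs}

\subsection{Level curves}

Fix a smooth function $h:L\to[0,1]$ such that $h^{-1}(0)$ and $h^{-1}(1)$ are the cores of a genus-$1$ splitting, and $h$ fibers their complement by Heegaard tori. For a diffeomorphism $\varphi$ of $L$, put
\[
f=h\circ\varphi|_\Sigma,\qquad T_t=(h\circ\varphi)^{-1}(t),\qquad L^\circ=\bigcup_{0<t<1}T_t .
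\]
A {\it level curve} is a component of $f^{-1}(t)$ for a regular value $t\in(0,1)$. It is {\it $T$-trivial} if it bounds a disk in $T_t$. The words essential and inessential, applied to a level curve, always refer to $\Sigma$.

Let $M(\varphi)$ be the set of vertices of $\mathcal K$ whose boundaries are isotopic to level curves. It is empty or spans a simplex. Moreover $M(\varphi)\subset M(\psi)$ for all $\psi$ close to $\varphi$.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item If a regular level contains an essential $T$-trivial curve, then it contains a $T$-trivial meridian.
\item Let $a<b$ be regular values in $(0,1)$. A component $F$ of $f^{-1}[a,b]$ with odd Euler characteristic has a $T$-trivial boundary curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the essential $T$-trivial curves, take one, $c$, that is innermost in the torus. Together with some inessential curves, $c$ bounds a planar surface in $V$ or in $W$. So $c$ is null-homotopic in that handlebody, and it is a meridian by Dehn's lemma.

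(2) The surface $F$ has an odd number of boundary curves, and their classes in $H_1(L^\circ;\mathbb Z/2)$ add up to zero. If none were $T$-trivial, the curves at each of the two levels would share one non-zero class. Exactly one level has an odd number of curves, so the sum would be non-zero.
\end{proof}

We call $\varphi$ {\it generic} if the following hold.
\begin{itemize}
\item The set $f^{-1}\{0,1\}$ is finite.
\item Every critical point of $f$ with value in $(0,1)$ is of type $A_1$, $A_2$ or $A_3$. In particular it is isolated, and the gradient has index $-1$, $0$ or $1$ there.
\item We have $\sum_t(m_t-1)\le2$. Here $t$ runs over the critical values in $(0,1)$, and $m_t$ is the sum of the Milnor numbers at level $t$.
\end{itemize}
By multijet transversality, a compact two-parameter family can be perturbed so that all its members are generic.

\begin{lemma}\label{lem:bad}
Suppose that $\varphi$ is generic and $M(\varphi)=\emptyset$. Then there are critical values $t_1\ne t_2$ and, for small $\epsilon>0$, components $F_i$ of $f^{-1}[t_i-\epsilon,t_i+\epsilon]$ with the following properties.
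\begin{enumerate}
\item The level $t_i$ has exactly two critical points. They are non-degenerate saddles and lie in $F_i$.
\item Each curve of $\partial F_i$ is essential, is not a meridian, and is not $T$-trivial.
\item The rest of $\Sigma$ consists of annuli. The two ends of each annulus, oriented as its boundary, have opposite classes in $H_1(L^\circ;\mathbb Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:level}(1), every $T$-trivial level curve is inessential. Choose regular values $a$ near $0$ and $b$ near $1$ so that $f^{-1}([0,a]\cup[b,1])$ lies in a union of disjoint disks. Cut $\Sigma$ along the levels $a$ and $b$, and along the levels $t\pm\epsilon$ for each critical value $t\in(a,b)$. Each inessential cutting curve bounds a disk in $\Sigma$. For a piece $F$ lying outside all these disks, let $\widehat F$ be $F$ with its inessential boundary curves capped off in $\Sigma$. The surfaces $\widehat F$ tile $\Sigma$. Hence the numbers $k(F)=-\chi(\widehat F)\ge0$ add up to $4$.

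If $F$ contains $n(F)$ critical points, then $n(F)\ge-\chi(F)\ge k(F)$. If $k(F)=1$, then $F\ne\widehat F$ by Lemma \ref{lem:level}(2), so $n(F)\ge2$. Therefore
\[
n(F)-1\ge k(F)/2\qquad\text{whenever }k(F)>0,
\]
with equality only if $n(F)=k(F)=2$. The right sides add up to $2$, and the left sides add up to at most $2$ by genericity. So exactly two pieces $F_1,F_2$ have $k>0$. Each equals $\widehat F_i$ and contains two saddles. These pieces exhaust the bound $\sum(m_t-1)\le2$. Thus they lie at different levels, (1) and (2) hold, and every other piece has at most one critical point, which is non-degenerate.

Every other $\widehat F$ is an annulus. The piece $F$ is then that annulus, or a pair of pants whose third boundary curve is $T$-trivial by Lemma \ref{lem:level}(2). This proves (3).
\end{proof}

In this situation $F_i$ consists of a collar of its lower boundary and two disjoint bands $\beta_i,\beta_i'$, one for each saddle.

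\begin{lemma}\label{lem:curves}
In the situation of Lemma \ref{lem:bad}, there are meridians $c_i,c_i'\subset F_i$ which are null-homologous in $L^\circ$. The curve $c_i$ is a boundary curve of the union of the collar and $\beta_i$. It is isotopic to a level curve for every $\psi$ near $\varphi$ for which the saddle of $\beta_i$ is lower than that of $\beta_i'$. The same holds for $c_i'$, with the bands exchanged.
\end{lemma}

\begin{proof}
For such a $\psi$, take a regular level between the two saddles. The part of $F_i$ below it is isotopic to the union of the collar and $\beta_i$. The level cuts $F_i$ into pairs of pants and annuli, so its curves in $F_i$ are essential. By Lemma \ref{lem:level}, the level contains a $T$-trivial meridian. This curve lies in $F_i$, since the other curves of the level are isotopic to level curves for $\varphi$.
\end{proof}

\subsection{Surfaces without level meridians}

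The next lemma is the core of the argument. We use the same symbol for a meridian and for the disk it bounds.

\begin{lemma}\label{lem:key}
In the situation of Lemmas \ref{lem:bad} and \ref{lem:curves}, suppose that $c_1,c_2$ bound disks in $V$ and $c_1',c_2'$ bound disks in $W$. Then the weak reducing pairs $\{c_1,c_2'\}$ and $\{c_2,c_1'\}$ lie in the same component of $\Omega$.
\end{lemma}

\begin{proof}
It suffices to join a disk of one pair to a disk of the other. This is immediate if one of the four curves is reducing, so we assume that none is.

\medskip
\noindent{\sc Step 1.} {\it The neighborhood of $F_i$.}
Draw $c_i'$ using a thinner collar than the one used for $c_i$. The two curves then cross only where $c_i$ passes a foot of $\beta_i'$ and $c_i'$ runs along a side of $\beta_i'$. So they cross at most four times.

Since $\chi(F_i)=-2$, the surface $F_i$ is a $2$-holed torus or a $4$-holed sphere. In the first case there is one lower boundary curve, and the feet of the two bands alternate on it. Then $c_i$ passes one foot of $\beta_i'$ and $c_i'$ follows one side of it, so the curves cross once. By Lemma \ref{lem:once} we are done whenever they cross at most once. We may thus assume that both $F_i$ are $4$-holed spheres, and that $c_i$ and $c_i'$ meet minimally in $2$ or $4$ points. We say that $F_i$ is of {\it type-$2$} or {\it type-$4$} accordingly.

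Let $R_i$ be a regular neighborhood of the union of $F_i$ and the disks $c_i,c_i'$. It is $F_i\times[-1,1]$ with one $2$-handle on each side. This is the exterior of the $2$-bridge link of determinant $|c_i\cap c_i'|/2$, and the curves of $\partial F_i$ are meridians of the link. In particular, for type-$2$, $R_i$ is a solid torus and $\partial F_i$ consists of four longitudes.

\smallskip
\noindent{\sc Claim.} If $F_i$ is of type-$4$, then $c_i$ and $c_i'$ each separate two lower curves of $\partial F_i$ from two upper curves. Further, $R_i$ is isotopic to a product neighborhood of $T_{t_i}$, with the lower and upper curves on different boundary tori. If both $F_i$ are of type-$4$, one ambient isotopy serves for both.

\smallskip
\noindent{\it Proof of Claim.}
All four possible crossings occur, so $c_i'$ follows both sides of $\beta_i'$. Hence $\beta_i'$ joins two different lower curves. By symmetry so does $\beta_i$, and these are the same two curves because $c_i$ passes both feet of $\beta_i'$. As $F_i$ is connected, they form its whole lower boundary. The first assertion follows.

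The two lower curves cut their level torus into two annuli, and the bands project to spanning arcs of these annuli. The two arcs lie in different annuli, since otherwise the upper curves would be $T$-trivial. So the graph $F_i\cap T_{t_i}$ cuts $T_{t_i}$ into two disks. All other curves of $\Sigma\cap T_{t_i}$ lie in these disks, and are therefore inessential.

Among these other curves, on the one or two tori in question, take one that is innermost in $\Sigma$. The disks it bounds in $\Sigma$ and in the torus together bound a ball. The interior of the ball misses the tori, because a Heegaard torus carries $\pi_1(L)\ne1$. So an isotopy of the tori across the ball, fixed near the graphs, removes the curve. After all such curves are removed, the two faces of each graph give the disks $c_i$ and $c_i'$. Then $R_i$ is a regular neighborhood of the torus, proving the claim.

\medskip
\noindent{\sc Step 2.} {\it Chambers.}
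Four annuli make up the complement of $F_1\cup F_2$ in $\Sigma$. Compressing $F_i$ along $c_i$, or along $c_i'$, gives two annuli, which we call {\it corners at $F_i$}. A {\it chamber} is a component of $V$ cut along $c_1\cup c_2$, or of $W$ cut along $c_1'\cup c_2'$. The boundary of a chamber is a cyclic chain of corners and complementary annuli, so each chamber is a solid torus. By Lemma \ref{lem:bad}(2), the cores of these annuli wind $m\ge1$ times around it. We call $m$ the {\it multiplicity} of the chamber.

If $m=1$, the chamber has a meridian disk crossing each of its corners in a single spanning arc. These arcs may be prescribed, as any twisting can be put into a complementary annulus. For a corner in $V$ we use the arc that misses the disk $c_i$ and meets $c_i'$ minimally. It meets $c_i'$ once for type-$2$ and twice for type-$4$. We do likewise in $W$.

The manifold $L$ is assembled from $R_1$, $R_2$, the four thickened annuli and the chambers. After the $R_i$ of type-$4$ are removed, what remains is Seifert fibered. The curves of $\partial F_i$ are regular fibers, and the exceptional fibers are the cores of the chambers with $m\ge2$. We use two restrictions.

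\begin{itemize}
\item[(a)] Suppose both $F_i$ are of type-$2$. The base is a closed surface with two $0$-handles, four $1$-handles, and one $2$-handle for each chamber. Its orbifold group is a quotient of $\pi_1(L)$, hence finite cyclic. So the base is a sphere with at most two cone points, and there are four chambers, or it is a projective plane with at most one cone point, and there are three.
\item[(b)] Otherwise, by the claim, what remains is two solid tori, together with a copy of $T^2\times[0,1]$ when both $F_i$ are of type-$4$. A Seifert fibration of a solid torus has at most one exceptional fiber, and one of $T^2\times[0,1]$ has none.
\end{itemize}

The number of annuli joining $F_1$ to $F_2$ is even and positive. Suppose it is four. By the claim both $F_i$ are of type-$2$, since a Heegaard torus separates. Corners at $F_1$ and at $F_2$ alternate around each chamber. So each of $V$ and $W$ has either a single chamber, or two chambers, each with one corner at each $F_i$. By (a), at most one side has a single chamber, and at least two chambers have multiplicity one. Hence some chamber of multiplicity one, say in $V$, has one corner at each $F_i$. Its meridian disk meets $c_1'$ once and $c_2'$ once. Then $c_1'\sim c_2'$ by Lemma \ref{lem:once}, and we are done.

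\medskip
\noindent{\sc Step 3.} {\it The two ends.}
We may now assume that exactly two annuli $C,C'$ join $F_1$ to $F_2$, and that an annulus $A_i$ joins $F_i$ to itself. Put $S_i=F_i\cup A_i$.

For type-$4$, the claim shows that each of $c_i,c_i'$ separates $\partial A_i$ from $\partial S_i$ in $F_i$. For type-$2$, exactly one of them does. To see this, number the oriented curves of $\partial F_i$ as $a_1,\dots,a_4$ so that $c_i$ cuts off $a_1\cup a_2$ and $c_i'$ cuts off $a_2\cup a_3$. Since $c_i$ and $c_i'$ are null-homologous,
\[
[a_1]=-[a_2]=[a_3]=-[a_4]\ne0\quad\text{in }H_1(L^\circ;\mathbb Z).
\]
By Lemma \ref{lem:bad}(3), $A_i$ joins two cyclically consecutive curves, as asserted.

Call a chamber bounded by $A_i$ and one corner an {\it end chamber} at $F_i$. There is one for type-$2$, and there are two for type-$4$, one on each side. Exactly two other chambers remain, one on each side, both adjacent to $C$ and $C'$. We call them the {\it middle chambers}.

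Suppose the end chamber at an $F_i$ of type-$2$ has multiplicity one, and lies in $V$, say. Its meridian disk meets $c_i'$ once and misses the other of $c_1',c_2'$, so we are done. Assume therefore that every such chamber has $m\ge2$. Then (a) and (b) show that both middle chambers have multiplicity one. By (b), an $F_i$ of type-$4$ also has an end chamber of multiplicity one.

We now choose two disks $e_i,d_i$ with boundaries in $S_i$.
\begin{itemize}
\item For type-$2$, $e_i$ is the one of $c_i,c_i'$ that cuts off the end chamber, and $d_i$ is the other.
\item For type-$4$, $d_i$ is the meridian disk of an end chamber of multiplicity one, and $e_i$ is the one of $c_i,c_i'$ on the side opposite to $d_i$.
\end{itemize}
In both cases $e_i$ and $d_i$ lie on opposite sides of $\Sigma$ and meet minimally in two points. The curve $e_i$ cuts $S_i$ into a once-holed torus $P_i$ and a pair of pants $Q_i$. The curve $d_i$ meets $Q_i$ in a single arc $\alpha_i$, which separates the two curves of $\partial S_i$. Let
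\[
Q=Q_1\cup C\cup C'\cup Q_2,
\]
a $2$-holed torus bounded by $e_1\cup e_2$.

Suppose that $e_1$ and $e_2$ lie on the same side, say $W$. The middle chamber in $W$ is bounded by $Q$ and these two disks. Its meridian disk $E$ has boundary in $Q$ and crosses each $\alpha_i$ once. By Lemma \ref{lem:once},
\[
c_2'\sim d_1\sim E\sim d_2\sim c_1',
\]
and we are done.

\medskip
\noindent{\sc Step 4.} {\it The last case.}
By symmetry we may assume that $e_1=c_1'\subset W$ and $e_2=c_2\subset V$. Let $V'$ be the genus-$2$ handlebody cut off from $V$ by $e_2$. Its boundary is $P_1\cup Q'$, where $Q'$ is the once-holed torus formed by $Q$ and the disk $e_2$. Cutting along $d_1$ turns $V'$ into a copy of the middle chamber of $V$. It turns $Q'$ into an annulus whose core, the core of $C$, winds once around that chamber. Hence $\pi_1(Q')\to\pi_1(V')$ is an isomorphism, which implies $V'\cong Q'\times[0,1]$ with $Q'=Q'\times\{0\}$ \cite[Theorem 10.2]{H}.

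So each non-separating arc $\alpha\subset Q$ with both ends on $e_1$ gives an essential disk $D(\alpha)=\alpha\times[0,1]$ in $V$. Its boundary consists of $\alpha$ and an arc in $P_1$. In the same way, each non-separating arc $\gamma\subset Q$ with both ends on $e_2$ gives an essential disk $E(\gamma)$ in $W$, bounded by $\gamma$ and an arc in $P_2$. Thus $D(\alpha)\cap E(\gamma)=\alpha\cap\gamma$.

Identify the interior of $Q$ with $\mathbb R^2/\mathbb Z^2-\{0,y\}$, where $y$ lies on no closed geodesic through $0$. We do this so that $e_1$ corresponds to $0$, and $\alpha_1$ to the horizontal closed geodesic through $0$. For $s\in\mathbb Q\cup\{\infty\}$, the closed geodesics of slope $s$ through $0$ and through $y$ give disks $D_s\subset V$ and $E_s\subset W$. The disk $D_s$ misses $E_s$, and it meets $E_{s'}$ once when $s$ and $s'$ are adjacent in the Farey graph. That graph is connected. By Lemma \ref{lem:once}, all the disks $D_s$ lie in one component of $\Omega$.

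The boundary of $D_0=D(\alpha_1)$ lies in $S_1$, so $D_0\sim c_2'$. Let $E$ be a meridian disk of the solid torus cut off from $W$ by $e_1$, with $\partial E\subset P_1$. Then $E\sim c_2$. The arcs $\partial D_s\cap P_1$ realize all slopes of the once-holed torus $P_1$, so some $D_s$ misses $E$. Therefore $c_2'\sim D_0\sim D_s\sim E\sim c_2$.
\end{proof}

\subsection{Connecting weak reducing pairs}

\begin{theorem}\label{thm:weak}
For the genus-$3$ splitting of any lens space, the graph $\Omega$ is connected.
\end{theorem}

\begin{proof}
Suppose not, and fix a component $\Omega_0$. Define a $1$-cochain $\omega$ on $\mathcal K$ to be $1$ on the edges of $\Omega_0$, oriented from $V$ to $W$, and $0$ on all other edges. Two weak reducing pairs in a triangle share a vertex, so $\omega$ is a cocycle. Take an edge of $\Omega_0$ and an edge of another component. Join their ends in $V$ by a path of disks in $V$, and their ends in $W$ by a path of disks in $W$. This gives a loop $\lambda$ with $\omega(\lambda)=1$.

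After inserting isotopic copies, we can represent $\lambda$ by a cyclic sequence of disks $\Delta_j$ in which consecutive disks have disjoint ball neighborhoods $N_j$. Choose isotopies $\psi_j^s$, $0\le s\le1$, starting at the identity and supported in $N_j$, as follows. The map $\psi_j^1$ shrinks $\Delta_j$ into a level torus of $h$, and makes $\Sigma$ transverse to that torus along $\partial\Delta_j$.

Let $B$ be a $2$-disk, divided into one sector for each pair $\Delta_j,\Delta_{j+1}$. Choose smooth functions $s_j:B\to[0,1]$ that vanish near the center and are supported in the two sectors involving $j$. We require that the interiors of the arcs $\{s_j=1\}\cap\partial B$ cover $\partial B$. For $z\in B$, let $\varphi_z$ be the composition of the maps $\psi_j^{s_j(z)}$. The non-trivial factors have disjoint supports, so $\Delta_j\in M(\varphi_z)$ whenever $s_j(z)=1$.

Call a continuous map $\mu$ from a subset of $B$ to $\mathcal K$ a {\it selection} if $\mu(z)$ always lies in the simplex spanned by $M(\varphi_z)$. A suitable parametrization of $\lambda$ is a selection on $\partial B$, and it remains one after a small perturbation of the family. Perturb so that every $\varphi_z$ is generic. By the same transversality we may also assume the following: wherever two levels carry two saddles each, the two differences $\delta_1,\delta_2$ of the saddle values are local coordinates on $B$.

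The set $Z=\{z\mid M(\varphi_z)=\emptyset\}$ is closed and misses $\partial B$. Near a point of $Z$, Lemma \ref{lem:curves} shows that $M(\varphi_z)$ contains $c_i$ when $\delta_i>0$, and $c_i'$ when $\delta_i<0$, for a suitable choice of signs. (For a reducing curve, choose either of its disks.) So $Z$ is discrete, hence finite. Also, the loop $c_1,c_2,c_1',c_2'$ is a selection on a small circle around the point.

The cocycle $\omega$ vanishes on this loop. Indeed, if $c_i$ and $c_i'$ lie on the same side for some $i$, then $\omega$ vanishes on every path of length two between them. Otherwise we may rename the curves so that Lemma \ref{lem:key} applies. The loop then runs through two weak reducing pairs of one component, in opposite directions.

The sets $\{z\mid v\in M(\varphi_z)\}$, for vertices $v$ of $\mathcal K$, form an open cover of $B-Z$. A partition of unity gives a selection $\mu$ on $B-Z$. Any two selections on the same set are linearly homotopic. So $\mu^*\omega$ takes the value $1$ on $\partial B$ and $0$ on each small circle. This is impossible, since $\partial B$ is homologous to the sum of these circles.
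\end{proof}

\section{The connectivity of primitive disk complexes}

\subsection{Summand disks}

For a non-separating disk $D$ in $V$ or $W$, let $\mathcal R_D$ be the set of reducing curves that cut off a once-holed torus containing $\partial D$. We call $D$ a {\it summand disk} if $\mathcal R_D\ne\emptyset$. These disks take the place of the primitive and semiprimitive disks of \cite{CK16}. We state the lemmas for $D\subset V$; they also hold with the sides exchanged. Note that $\partial D$ is not null-homotopic in $W$, as reducing curves separate.

Let $V_D$ be $V$ cut along $D$, and put $\Sigma_D=\partial V_D$. Mark a point in each of the two scars of $D$, and call the points $x,y$. We identify $\Sigma-\partial D$ with $\Sigma_D-\{x,y\}$. In this subsection an {\it arc} is an embedded arc in $\Sigma_D$ from $x$ to $y$. For an arc $\rho$, the curve $r(\rho)=\partial\Nbd(\rho)$ bounds a disk in $V$ and cuts off from $\Sigma$ a once-holed torus containing $\partial D$. Every such torus arises in this way. We call $\rho$ {\it admissible} if $r(\rho)\in\mathcal R_D$.

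A {\it system} for $D$ is a pair of disjoint disks in $W$ that miss $\partial D$ and cut $W$ into a solid torus $Y$. The curve $\partial D$ is essential on $\partial Y$ and is not a meridian of $Y$. Hence a system cuts $\Sigma_D$ into a $4$-holed sphere. If $\rho$ misses a system, then $r(\rho)$ bounds a disk in $\partial Y$, so $\rho$ is admissible. Conversely, every admissible arc misses a system. Thus $D$ is a summand disk exactly when it has a system.

\begin{lemma}\label{lem:systems}
Let $\mathbf E$ be a system for $D$, and let $\Delta$ be an essential disk in $W$ disjoint from $D$. Then there is a sequence of systems from $\mathbf E$ to a system disjoint from $\Delta$, in which any two consecutive systems miss a common arc. Moreover, some curve of $\mathcal R_D$ is disjoint from $\Delta$.
\end{lemma}

\begin{proof}
Write $\mathbf E=\{E_1,E_2\}$. We may assume that $\Delta\cap(E_1\cup E_2)$ contains no circles. If it is non-empty, surger $E_1$, say, along an outermost subdisk of $\Delta$. The two resulting disks lie in $Y$ and miss $\partial D$, so their boundaries bound disks in the annulus $\partial Y-\partial D$. These boundaries cobound a pair of pants with the boundary of one scar of $E_1$. Hence one of the two disks, $E_1'$, separates the two scars of $E_1$ in $Y$.

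Then $\{E_1',E_2\}$ is a system, and it meets $\Delta$ in fewer components. The four scars and the disk bounded by $\partial E_1'$ are nested or disjoint disks in the annulus, so some spanning arc misses them all. Induction gives the sequence. For the last system, $\partial\Delta$ also bounds a disk in the annulus, and we choose an arc missing this disk and the scars.
\end{proof}

The induction in the next proof is a version of the decomposition of eyeglass twists in \cite{FS}; see also \cite{Sc13, CZ}.

\begin{lemma}\label{lem:component}
If $D$ is a summand disk, then $\mathcal R_D$ lies in one component of $\mathcal R$.
\end{lemma}

\begin{proof}
For an admissible arc $\rho$, the disk bounded by $r(\rho)$ cuts off from $W$ a genus-$2$ handlebody, whose boundary we identify with $\Sigma_D$. Its fundamental group is a free factor of $\pi_1(W\cup\Nbd(D))$. So a curve on $\Sigma_D$ bounds a disk in it exactly when the curve is null-homotopic in $W\cup\Nbd(D)$. This condition does not involve $\rho$, and we denote the handlebody by $W_D$. A curve that bounds a disk in $W_D$ and misses an admissible arc bounds a disk in $W$.

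Call two arcs {\it neighbors} if their union is a simple closed curve bounding a disk in $W_D$. A neighbor $\rho'$ of an admissible arc $\rho$ is admissible. Indeed, the two push-offs of $\rho\cup\rho'$ miss $\rho$, so they bound disks in $W$, and they cobound a pair of pants with $r(\rho')$.

Any two arcs missing a system $\mathbf E$ are joined, up to isotopy, by a sequence of neighbors in which each consecutive union is parallel to the boundary of a disk of $\mathbf E$. To see this, collapse the holes of the $4$-holed sphere to points. The arcs become isotopic, and a generic isotopy crosses these points one at a time.

Now let $\rho,\rho'$ be any admissible arcs. Apply Lemma \ref{lem:systems} to a system missing $\rho$ and to the disk in $W$ bounded by $r(\rho')$. The last system misses $\rho'$, because a non-separating curve in the once-holed torus that misses $\partial D$ is parallel to $\partial D$. So $\rho$ and $\rho'$ are joined by a sequence of neighbors. It remains to join $r(\rho)$ to $r(\rho')$ in $\mathcal R$ when $\rho$ and $\rho'$ are neighbors. Put $\gamma=\rho\cup\rho'$.

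By Theorem \ref{thm:unique}, the genus-$2$ splitting $(V_D,W_D;\Sigma_D)$ has a separating reducing curve $s$. Let $m_1,m_2$ be non-separating meridians of $W_D$ on the two sides of $s$. If $\gamma$ is isotopic in $\Sigma_D$ to $m_1$ or $m_2$, isotope $s$ off $\gamma$. It is then a reducing curve of $\Sigma$ disjoint from $r(\rho)$ and $r(\rho')$, and we are done.

In general we use induction on the geometric intersection number $n$ of $\gamma$ with $m=m_1\cup m_2$ in the closed surface $\Sigma_D$. Isotope $m$ to meet $\gamma$ in $n$ points, all in the interior of $\rho'$. If $n=0$, then $m$ bounds a system missed by both arcs. The sequence of neighbors for this system reduces the problem to the case just treated.

If $n>0$, consider disks in $W_D$ bounded by $m$ and by $\gamma$. An outermost subdisk of the former gives a segment $\beta\subset m$ that meets $\gamma$ only at its ends, and from one side. Surgery of $\gamma$ along $\beta$ gives two curves bounding disks in $W_D$, each with intersection number less than $n$. Replace the part of $\rho'$ between the ends of $\beta$ by $\beta$, and push the result off $\rho'$ to that side. For the resulting arc $\rho''$, the curves $\rho\cup\rho''$ and $\rho''\cup\rho'$ are isotopic to the two surgered curves. So $\rho''$ is a neighbor of both $\rho$ and $\rho'$, and the induction hypothesis applies to both pairs.
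\end{proof}

\begin{lemma}\label{lem:pair}
Let $D\subset V$ and $E\subset W$ be disjoint non-separating disks.
\begin{enumerate}
\item At least one of them is a summand disk.
\item If $D$ is not a summand disk, then $E$ is the only non-separating disk in $W$ disjoint from $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $H_1(L)$ is finite, $\partial D$ and $\partial E$ are not homologous up to sign. So compressing $\Sigma$ along both disks gives a single torus. It divides $L$ into $V_D$ with a $2$-handle along $\partial E$, and the analogous manifold with the sides exchanged. As $\pi_1(L)$ is finite, the torus compresses, say into the first of these.

By Theorem \ref{thm:jaco}, $V_D$ has an essential disk disjoint from $\partial E$. Its boundary is not parallel to $\partial E$. If the disk is non-separating, replace it by a band sum of two copies along a band missing $\partial E$. Thus $\partial E$ lies in a once-holed torus in $\Sigma_D$ whose boundary bounds a disk in $V_D$. Shrink this torus to miss $x$ and $y$. Its boundary then belongs to $\mathcal R_E$.

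(2) Suppose that $E'$ is another such disk. We may assume that it misses $E$. Indeed, if they meet minimally and are not disjoint, one of the disks from surgery on $E$ along an outermost subdisk of $E'$ is non-separating. That disk misses $E$ and $D$, and is not isotopic to $E$.

If $E\cup E'$ does not separate $W$, it is a system for $D$. Otherwise it cuts $W$ into two solid tori. A meridian disk of the one missing $\partial D$ then forms a system with $E$. In both cases $D$ is a summand disk.
\end{proof}

\subsection{Connectivity theorem}

A reducing curve is {\it spherical} if its genus-$1$ summand is $S^3$, and is a {\it lens curve} if that summand is $L$. Two distinct lens curves are never disjoint, since $L$ is prime.

\begin{theorem}\label{thm:connected}
For the genus-$3$ splitting $(V,W;\Sigma)$ of any lens space $L(p,q)$, the reducing sphere complex $\mathcal R$ and the primitive disk complex $\mathcal P(V)$ are connected.
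\end{theorem}

\begin{proof}
A separating essential disk $\Delta$ cuts off a solid torus from its handlebody. Let $\Delta^\circ$ be the meridian disk of that solid torus. If a meridian of the other handlebody lies in the once-holed torus cut off by $\partial\Delta$, then $\partial\Delta$ is reducing. So when $\partial\Delta$ is not reducing, every vertex adjacent to $\Delta$ in $\Omega$ is also adjacent to $\Delta^\circ$.

We assign a component $\kappa(\Delta)$ of $\mathcal R$ to each vertex $\Delta$ of $\Omega$.
\begin{itemize}
\item If $\partial\Delta$ is reducing, $\kappa(\Delta)$ is the component containing it.
\item If $\Delta$ is a summand disk, $\kappa(\Delta)$ is the component containing $\mathcal R_\Delta$, given by Lemma \ref{lem:component}.
\item Let $\Delta$ be non-separating but not a summand disk. If it is adjacent to a separating disk $\Delta'$, then $\partial\Delta$ lies on the genus-$2$ side of $\partial\Delta'$, so $\Delta$ is adjacent to $(\Delta')^\circ$. Thus $\Delta$ is adjacent to a non-separating disk $E$. By Lemma \ref{lem:pair}, $E$ is unique and is a summand disk. Put $\kappa(\Delta)=\kappa(E)$.
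\item If $\Delta$ is separating and $\partial\Delta$ is not reducing, put $\kappa(\Delta)=\kappa(\Delta^\circ)$.
\end{itemize}

We check that $\kappa(D)=\kappa(E)$ for every edge $\{D,E\}$ of $\Omega$. By the last rule, we may assume that each of the two boundaries is non-separating or reducing. The case of two reducing curves is clear.

Suppose both are non-separating. If one is not a summand disk, the equality holds by definition. Otherwise Lemma \ref{lem:systems} gives $r\in\mathcal R_D$ disjoint from $E$. Applied to $E$ and the disk in $V$ bounded by $r$, it also gives $r'\in\mathcal R_E$ disjoint from $r$. So $\kappa(D)=\kappa(E)$.

Suppose finally that $\partial D$ is reducing and $E$ is non-separating. If $\partial E$ lies on the genus-$1$ side of $\partial D$, then $\partial D\in\mathcal R_E$. Otherwise $E$ is adjacent to $D^\circ$, and $\partial D\in\mathcal R_{D^\circ}$. Then $\kappa(E)=\kappa(D^\circ)=\kappa(D)$.

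By Theorem \ref{thm:weak}, $\kappa$ is constant. Every reducing curve bounds a vertex of $\Omega$, so $\mathcal R$ is connected.

For a spherical curve $r$, let $D_r$ be the meridian disk in $V$ of its genus-$1$ summand. These disks are exactly the primitive disks, and disjoint spherical curves give disjoint disks. No two lens curves are adjacent. So it suffices to join $D_r$ to $D_{r'}$ in $\mathcal P(V)$ when $r$ and $r'$ are adjacent to one lens curve $\ell$.

Identify the genus-$2$ side of $\ell$ with a genus-$2$ Heegaard surface of $S^3$ minus a point. By Theorem \ref{thm:two}, $D_r$ and $D_{r'}$ are joined by a sequence of primitive disks of that splitting. After inserting isotopic copies, consecutive disks are actually disjoint. By general position, these disks and a dual disk for each of them miss the point. They then give a path in $\mathcal P(V)$.
\end{proof}

\section{The genus-$3$ Goeritz groups of lens spaces}

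\subsection{The reducing curves under the action of the Goeritz group}

Let $\mathcal G$ be the Goeritz group of $(V,W;\Sigma)$. We regard it as the group of mapping classes of $\Sigma$ that extend over both handlebodies, and write $\mathcal G_r$ for the stabilizer of a reducing curve $r$.

An ordered family of disjoint reducing curves expresses the splitting as a connected sum. If corresponding summands of two families are equivalent, the equivalences can be glued to an element of $\mathcal G$ carrying one family to the other.

Label the two genus-$1$ splittings of $L$ by $+$ and $-$, and fix a spherical curve $r_0$. By Theorem \ref{thm:unique}, the genus-$2$ summand of $r_0$ is a stabilization of each of the two. So for each sign there are a lens curve $\ell_\pm$ cutting off the splitting of that sign, and a spherical curve $r_\pm$, such that $r_0,r_\pm,\ell_\pm$ are distinct and disjoint. If $q^2\equiv1\pmod p$, we take $\ell_+=\ell_-$.

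\begin{lemma}\label{lem:three}
The group $\mathcal G$ is generated by $\mathcal G_{r_0}$, $\mathcal G_{\ell_+}$ and $\mathcal G_{\ell_-}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the subgroup they generate. Two adjacent vertices of $\mathcal R$ give three genus-$1$ summands, exactly one of which is $L$. Hence each vertex adjacent to $r_0$ is $\mathcal G_{r_0}$-equivalent to one of $\ell_\pm,r_\pm$. Likewise each vertex adjacent to $\ell_\pm$, and in particular $r_\pm$, is $\mathcal G_{\ell_\pm}$-equivalent to $r_0$.

So the set $\mathcal H\cdot\{r_0,\ell_+,\ell_-\}$ is closed under adjacency. By Theorem \ref{thm:connected} it contains every vertex of $\mathcal R$. For $g\in\mathcal G$ the curve $g(r_0)$ is spherical, so it lies in $\mathcal H\cdot r_0$. Therefore $g\in\mathcal H\mathcal G_{r_0}=\mathcal H$.
\end{proof}

\subsection{Generators of the Goeritz groups}

For a reducing curve $r$, let $\Sigma_r$ be the Heegaard surface of its genus-$2$ summand. The stabilizer $\mathcal G_r$ contains elements of three kinds.
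\begin{itemize}
\item The {\it half-twist} rotates the genus-$1$ summand through $\pi$. It acts as $-1$ on the homology of the once-holed torus, and its square is the Dehn twist about $r$.
\item A {\it slide} pushes the disk of $\Sigma_r$ bounded by $r$ around a loop in $\Sigma_r$, carrying the genus-$1$ summand along.
\item A {\it lift} of an element of the Goeritz group of the genus-$2$ summand is obtained by isotoping it to fix the ball used in the connected sum, and then extending it by the identity.
\end{itemize}
The finite generation of such stabilizers is also shown in \cite[Theorem 1.3]{CZ}. We include the short argument in order to name the generators.

\begin{theorem}\label{thm:generators}
The genus-$3$ Goeritz group of every lens space $L(p,q)$ is finitely generated. It is generated by the following elements:
\begin{enumerate}
\item lifts at $r_0$ of generators of the genus-$2$ Goeritz group of $L(p,q)$;
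\item lifts at $\ell_+$ and at $\ell_-$ of four generators of the genus-$2$ Goeritz group of $S^3$;
\item for each $r\in\{r_0,\ell_+,\ell_-\}$, the half-twist and the slides along four loops generating $\pi_1(\Sigma_r)$.
\end{enumerate}
In particular, if the genus-$2$ Goeritz group of $L(p,q)$ is generated by $n$ elements, then the genus-$3$ group is generated by $n+23$ elements. If $q^2\equiv1\pmod p$, then $n+14$ elements suffice.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:three}, it is enough to generate each of the three stabilizers. An element $g\in\mathcal G_r$ preserves each side of $r$, because the sides have different genera. So it induces an element of the Goeritz group of the genus-$2$ summand. After multiplying $g$ by lifts, we may assume that this element is trivial.

On the once-holed torus, $g$ preserves the meridian slopes of the two solid tori. These slopes are distinct, so $g$ acts as $\pm1$ on its homology. After multiplying by the half-twist if necessary, we may assume that $g$ is the identity there. By the Birman exact sequence, $g$ then lies in the disk-pushing subgroup of the genus-$2$ side. That subgroup is generated by the four slides and the Dehn twist about $r$, which is the square of the half-twist.

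The genus-$2$ groups are finitely generated by Theorem \ref{thm:two}. The list has $n+8+15$ elements, or $n+4+10$ when $\ell_+=\ell_-$.
\end{proof}

\end{document}
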